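\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\parskip=\medskipamount

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Notation}[Thm]{Notation}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Exp}[1]{\left\langle #1 \right\rangle}

\title[The product formula on posets]{The product formula on posets, without M\"obius functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Anshelevich's general product formula on posets. The difference between the two sides of a slightly stronger formula sums to zero over every principal upper set, and so it vanishes. No M\"obius functions or isomorphisms of intervals are needed. We also show that the ``order-preserving injection'' in the original statement must be understood as an order embedding. As complements, we give brief derivations of the expansions for the Laguerre and free Meixner Wick products.
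\end{abstract}

\maketitle

\section{Introduction}

Let $\mc{M}$ be a complex algebra with a linear functional $\Exp{\cdot}$, and write $X(a)$ for the generator of the tensor algebra of $\mc{M}$ corresponding to $a \in \mc{M}$. A Wick product $W(a_1 \otimes \ldots \otimes a_n)$ is the monomial $X(a_1) \ldots X(a_n)$ corrected by terms of lower degree. Often there are functions $F$ and $G$ on a finite poset, whose values are monomials and Wick products respectively, with $F(\pi) = \sum_{\sigma \geq \pi} G(\sigma)$. Monomials are easy to multiply. The main theorem of \cite{Ans} (Theorem~2 there) converts the multiplication rule for $F$ into one for $G$, and thereby covers five families of Wick products at once.

The proof in \cite{Ans}, the only earlier one we know, is by M\"obius inversion in the manner of Rota and Wallstrom \cite{RW}. It identifies certain intervals with products of intervals, factors their M\"obius functions, inverts each factor, re-expands the product, and finally cancels terms using the recursion for the M\"obius function.

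We avoid inverting in the first place. The original formula concerns only the smallest elements of the posets. We state it for all elements, and then \emph{sum} it. The summed formula is exactly the hypothesis on $F$, so there can be no maximal counterexample. The proof consists of one computation and quotes no other result.

The underlying devices are classical. The hypothesis on the posets provides a Galois connection, so one could also combine Rota's Galois connection theorem \cite{Rota} with the product rule for M\"obius functions. Arguments of that kind are used for combinatorial Hopf algebras, see \cite{San,BGLPV}. Closest to ours is G\"ulen and McCleary's proof of Rota's theorem in Section~3 of \cite{GM}, which regroups a sum over the fibers of an adjoint map just as we do. Our observation is that this regrouping can be applied to the product formula itself, after which none of the M\"obius theory is required.

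One point of the statement needs care. In \cite{Ans} the map $\alpha$ below is called an order-preserving injection. We take this to mean an order embedding. This is what the original proof uses, it holds in all five applications, and under the weaker reading the theorem is false (Example~\ref{Ex:Embedding}).

Section~\ref{Sec:Posets} contains the theorem and its complete proof. The remaining sections are complements. In Section~\ref{Sec:Wick} we check the hypotheses for the five families of posets, and work out one application. In Section~\ref{Sec:Meixner} we shorten the proofs of the two free Meixner expansions from \cite{Ans}, using a generating function of Bo\.zejko and Lytvynov \cite{BL}. Section~\ref{Sec:Counterexamples} contains two counterexamples.

\section{Products on posets}
\label{Sec:Posets}

\begin{Notation}
Let $(\Pi_i)_{i=1}^\infty$ be finite posets with smallest elements $\hat{0}_i$. Given $s(1), \ldots, s(k) \geq 1$ with sum $n$, put
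\[
P = \Pi_{s(1)} \times \ldots \times \Pi_{s(k)},
\]
ordered coordinatewise. A map $\alpha : P \rightarrow \Pi_n$ is an \emph{order embedding} if $\pi \leq \rho \Leftrightarrow \alpha(\pi) \leq \alpha(\rho)$. Functions take values in any ring, commutative or not. We regard the $k$ factors of $P$ as disjoint copies, so a function is allowed to differ on two factors with the same index. The element $\bar{\tau}$ below is denoted $\tau_{s(1), \ldots, s(k)}$ in \cite{Ans}.
\end{Notation}

\begin{Thm}
\label{Thm:Product}
Let $\alpha : P \rightarrow \Pi_n$ be an order embedding such that each $\tau \in \Pi_n$ admits a $\bar{\tau} \in \Pi_n$ with
\begin{equation}
\label{Eq:Bar}
\set{\sigma \in \alpha(P) : \sigma \leq \tau} = \set{\sigma \in \Pi_n : \sigma \leq \bar{\tau}}.
\end{equation}
Let $G$ be a function on the posets $\Pi_i$, and on each of them set $F(\sigma) = \sum_{\tau \geq \sigma} G(\tau)$. Assume that for all $\pi = (\pi_1, \ldots, \pi_k) \in P$,
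\begin{equation}
\label{Eq:F}
F(\pi_1) \ldots F(\pi_k) = F(\alpha(\pi)).
\end{equation}
Then for all $\pi \in P$,
\begin{equation}
\label{Eq:G}
G(\pi_1) \ldots G(\pi_k) = \sum_{\tau \in \Pi_n :\ \bar{\tau} = \alpha(\pi)} G(\tau).
\end{equation}
In particular, we have the product formula of \cite{Ans},
\begin{equation}
\label{Eq:Zero}
G(\hat{0}_{s(1)}) \ldots G(\hat{0}_{s(k)}) = \sum_{\tau \in \Pi_n :\ \bar{\tau} = \hat{0}_n} G(\tau).
\end{equation}
\end{Thm}

\begin{proof}
The right-hand side of \eqref{Eq:Bar} contains $\bar{\tau}$ and $\hat{0}_n$, so both lie in $\alpha(P)$. Thus $\alpha$ sends the smallest element of $P$ to $\hat{0}_n$, and \eqref{Eq:Zero} is a case of \eqref{Eq:G}.

Let $D(\pi)$ be the left-hand side of \eqref{Eq:G} minus the right-hand side. For any $\pi \in P$,
\[
\sum_{\rho \geq \pi} D(\rho)
= F(\pi_1) \ldots F(\pi_k) - \sum_{\tau :\ \bar{\tau} \geq \alpha(\pi)} G(\tau)
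= F(\alpha(\pi)) - \sum_{\tau \geq \alpha(\pi)} G(\tau)
= 0.
\]
The first equality holds by the distributive law, and because each $\bar{\tau} \geq \alpha(\pi)$ equals $\alpha(\rho)$ for exactly one $\rho \geq \pi$. The second is \eqref{Eq:F}, together with \eqref{Eq:Bar} for $\sigma = \alpha(\pi)$. If $D$ were not identically zero, then for a maximal $\pi$ with $D(\pi) \neq 0$ this sum would equal $D(\pi)$, a contradiction.
\end{proof}

\begin{Remark}
The last sentence of the proof is the only appeal to a general property of finite posets, and that property is itself a case of the theorem. Indeed, let $k = 2$, $s(1) = 1$, $s(2) = 2$, let $\Pi_1$ be a point at which $G = 1$, and let $\alpha$ be an isomorphism. Then \eqref{Eq:Zero} says that two functions with the same upper sums agree at the smallest element.
\end{Remark}

\begin{Remark}
The same argument applies to any Galois connection, that is, to any maps $\alpha : P \rightarrow \Pi_n$ and $r : \Pi_n \rightarrow P$ with $\alpha(\pi) \leq \tau \Leftrightarrow \pi \leq r(\tau)$. The sum in \eqref{Eq:G} is then over $r(\tau) = \pi$. If $G$ is a probability distribution on each poset, the statement becomes a familiar one: by \eqref{Eq:F} the joint tail probabilities of the coordinates of $r(\tau)$ factor, and so these coordinates are independent.
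\end{Remark}

\section{Incomplete posets and Wick products}
\label{Sec:Wick}

\begin{Notation}
We recall the five families from \cite{Ans}. An element of $\mc{IP}(n)$ is a partition of $[n] = \set{1, \ldots, n}$ with each block declared open or closed. Here $\pi \leq \sigma$ if $\pi$ refines $\sigma$ and every closed block of $\pi$ is a closed block of $\sigma$. This poset has three distinguished subposets:
\begin{itemize}
\item $\mc{P}_{1,2}(n)$, where every block is an open singleton or a closed pair;
\item $\mc{INC}(n)$, where the partition is non-crossing, and every block lying between two elements of another block is closed;
\item $\mc{INC}_{1,2}(n) = \mc{P}_{1,2}(n) \cap \mc{INC}(n)$.
\end{itemize}
Finally, $\mc{IPRM}(n)$ consists of the partial injections $f$ of $[n]$, viewed as sets of arrows $i \rightarrow f(i)$ and ordered by inclusion.

Split $[n]$ into consecutive intervals $J_1, \ldots, J_k$ of lengths $s(1), \ldots, s(k)$. In each family, $\alpha(\pi_1, \ldots, \pi_k)$ is obtained by placing $\pi_i$ on $J_i$.
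\end{Notation}

\begin{Prop}
\label{Prop:Five}
In all five families, $\alpha$ is an order embedding satisfying \eqref{Eq:Bar}. In the first four, $\bar{\tau} = \hat{0}_n$ exactly when $\tau$ has no closed singleton and no block meets any $J_i$ twice. In the fifth, $\bar{\tau} = \hat{0}_n$ exactly when no arrow has both ends in the same $J_i$.
\end{Prop}

\begin{proof}
Encode an element by its set of \emph{marks}. For a partial injection these are its arrows. For a partition they are of two kinds: the pairs of distinct points in a common block, and the closed blocks. In every case the order is inclusion of the sets of marks. The map $\alpha$ takes the disjoint union of marks, and so is an order embedding.

For an interval $J$, let $\tau|_J$ have those marks of $\tau$ which lie inside $J$. For a partition, the blocks of $\tau|_J$ are the non-empty sets $U \cap J$ with $U \in \tau$, and such a block is closed exactly when $U$ is closed and $U \subset J$. Restriction preserves each family. This is immediate except for the nesting condition in $\mc{INC}$. There, if $U \cap J$ lies between two elements of another block of $\tau|_J$, then so does all of $U$, since $\tau$ is non-crossing. Hence $U$ is closed and contained in $J$.

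Call a mark \emph{local} if it lies inside one of the $J_i$. Then $\bar{\tau} = \alpha(\tau|_{J_1}, \ldots, \tau|_{J_k})$ has precisely the local marks of $\tau$, and $\alpha(P)$ consists of the elements all of whose marks are local. This gives \eqref{Eq:Bar}, and shows that $\bar{\tau} = \hat{0}_n$ if and only if $\tau$ has no local marks.
\end{proof}

We illustrate the theorem with the Laguerre Wick products, following Section~3 of \cite{Ans}. For $\mb{a} = a_1 \otimes \ldots \otimes a_n$, let $\mb{a}^{(i)}$ and $\mb{a}^{(i,j)}$ denote $\mb{a}$ with the indicated factors deleted. Define $W$ by $W(\emptyset) = 1$ and
\begin{equation}
\label{Eq:Laguerre}
\begin{split}
W(\mb{a}) X(b) & = W(\mb{a} \otimes b) + \Exp{b} W(\mb{a}) + \sum_i W\bigl(\mb{a}^{(i)} \otimes (a_i b + b a_i)\bigr) \\
& \quad + \sum_i \Exp{a_i b} W(\mb{a}^{(i)}) + \sum_{i \neq j} W(\mb{a}^{(i,j)} \otimes a_i b a_j).
\end{split}
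\end{equation}
An element $f \in \mc{IPRM}(n)$ splits $[n]$ into cycles $U$ and paths $V_1, \ldots, V_\ell$. Isolated points count as paths, and paths are listed in the order of their largest elements. Let $a_U$, $a_V$ be the products taken along the arrows, and for tracial $\Exp{\cdot}$ put
\[
W^f = \prod_U \Exp{a_U} \, W(a_{V_1} \otimes \ldots \otimes a_{V_\ell}), \qquad
M^f = \prod_U \Exp{a_U} \, X(a_{V_1}) \ldots X(a_{V_\ell}).
\]

\begin{Cor}
\label{Cor:Laguerre}
Suppose that $\Exp{\cdot}$ is tracial. Then, with sums over $f \in \mc{IPRM}(n)$,
\[
X(a_1) \ldots X(a_n) = \sum_f W^f, \qquad W(\mb{a}) = \sum_f (-1)^{|f|} M^f,
\]
and
\[
\prod_{i=1}^k W \Bigl( \bigotimes_{j \in J_i} a_j \Bigr) = \sum_{f \text{ with no arrow inside any } J_i} W^f.
\]
\end{Cor}

\begin{proof}
The terms of \eqref{Eq:Laguerre} list the ways to attach a new largest point to a partial injection: isolated, as a loop, after or before a path, closing a path into a cycle, or joining two paths. The first formula follows by induction. An extension $g \supset f$ is the same as a partial injection on the set of paths of $f$. So the first formula, applied to $a_{V_1}, \ldots, a_{V_\ell}$, gives $M^f = \sum_{g \supset f} W^g$; here traciality lets us start each cycle at any point. The second formula follows, since $\sum_{f \subset g} (-1)^{|f|} = 0$ for $g \neq \emptyset$. Since $F(f) = M^f$ satisfies \eqref{Eq:F}, the third follows from Theorem~\ref{Thm:Product} and Proposition~\ref{Prop:Five}.
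\end{proof}

\section{The free Meixner case}
\label{Sec:Meixner}

This section is independent of the preceding ones, and in it $\alpha, \beta, \gamma, t$ are scalars. The free Meixner Wick products are defined by $W(\emptyset) = 1$ and
\begin{equation}
\label{Eq:Meixner}
\begin{split}
W(\mb{a}) X(b) & = W(\mb{a} \otimes b) + \alpha W(\mb{a}) \Exp{b} + \beta W(a_1 \otimes \ldots \otimes a_{n-1} \otimes a_n b) \\
& \quad + t W(a_1 \otimes \ldots \otimes a_{n-1}) \Exp{a_n b} + \gamma W(a_1 \otimes \ldots \otimes a_{n-2} \otimes a_{n-1} a_n b),
\end{split}
\end{equation}
where terms requiring more $a$'s than are present are omitted.

\begin{Notation}
Define $o_k$ and $c_k$ by $\sum_{k \geq 1} o_k z^{k-1} = (1 - \beta z + \gamma z^2)^{-1}$, $o_0 = 0$, and $c_k = \alpha o_k - t o_{k-1}$. Define $\omega(z) = \sum_{k \geq 1} \omega_k z^k$ and $\kappa(z) = \sum_{k \geq 1} \kappa_k z^k$ by
\[
\omega = z (1 + \beta \omega + \gamma \omega^2), \qquad \kappa = z (\alpha + t \omega).
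\]
Thus $\omega_k$ counts Motzkin paths of length $k-1$, with weight $\beta$ for a flat step and $\gamma$ for a down step. Products $a_V$ are now taken in increasing order, blocks are listed from left to right, and $\mathit{Int}(n)$ denotes the partitions of $[n]$ into intervals.
\end{Notation}

The following are the two expansions in Section~4 of \cite{Ans}, with their coefficients in factored form. Identity \eqref{Eq:Resolvent} in the proof is an algebraic version of the generating function in \cite{BL}, which treats centered processes over a commutative algebra; see also \cite{AnsRes}.

\begin{Prop}
We have
\begin{align*}
W(a_1 \otimes \ldots \otimes a_n) & = \sum_{\pi \in \mathit{Int}(n)} \prod_{V \in \pi} (-1)^{|V| - 1} \bigl( o_{|V|} X(a_V) - c_{|V|} \Exp{a_V} \bigr), \\
X(a_1) \ldots X(a_n) & = \sum_{\pi \in \mc{INC}(n)} \ \prod_{U \text{ closed}} \kappa_{|U|} \Exp{a_U} \ W \Bigl( \bigotimes_{V \text{ open}} \omega_{|V|} a_V \Bigr).
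\end{align*}
\end{Prop}

\begin{proof}
Apply $X$, $W$, and $\Exp{\cdot}$ entrywise to matrices indexed by $0, \ldots, n$, with the convention $(S \otimes T)_{ij} = \sum_l S_{il} \otimes T_{lj}$. Let $B, T$ be strictly upper triangular matrices over $\mc{M}$ with $T = (1 + \beta T + \gamma T^2) B$, and let $R = \sum_{j \geq 0} W(T^{\otimes j})$, a finite sum. Summing \eqref{Eq:Meixner} over $\mb{a} = T^{\otimes j}$ with $b = B$, the first, third, and fifth terms add up to $R - 1$, and the other two to $R \Exp{(\alpha + t T) B}$. Therefore
\begin{equation}
\label{Eq:Resolvent}
R = \bigl( 1 - X(B) + \Exp{(\alpha + t T) B} \bigr)^{-1}.
\end{equation}
Let $A$ have entries $A_{i-1,i} = a_i$ and zeros elsewhere. For $T = A$ we have $B = \sum (-1)^{k-1} o_k A^k$ and $(\alpha + t T) B = \sum (-1)^{k-1} c_k A^k$. Expanding \eqref{Eq:Resolvent} in a geometric series and taking the $(0,n)$ entry gives the first formula.

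Next, let $m$ be the upper unitriangular scalar matrix whose entry $m_{ij}$ is the sum of $\prod_U \kappa_{|U|} \Exp{a_U}$ over the non-crossing partitions of $\set{i+1, \ldots, j}$. Sorting these by the block containing $j$ gives $m = 1 + \Exp{\kappa(mA)}$. So for $B = mA$ and $T = \omega(B)$, equation \eqref{Eq:Resolvent} reads $R = (m - m X(A))^{-1}$, that is,
\[
(1 - X(A))^{-1} = \sum_{j \geq 0} W \bigl( \omega(mA)^{\otimes j} \bigr) \, m.
\]
Take the $(0,n)$ entry. Each factor $\omega(mA)$ selects an open block to the right of the preceding ones, and the factors $m$ fill all the gaps with non-crossing partitions into closed blocks. Every element of $\mc{INC}(n)$ arises exactly once, which gives the second formula.
\end{proof}

\section{Counterexamples}
\label{Sec:Counterexamples}

\begin{Example}
\label{Ex:Embedding}
Formula \eqref{Eq:Zero} can fail if $\alpha$ is only injective and monotone. Let $\Pi_1 = \set{0 < 1}$, $\Pi_2 = \set{0 < 1 < 2 < 3}$, $k = 2$, $s(1) = s(2) = 1$, and $\alpha(x,y) = 2x + y$. This is a monotone bijection, so \eqref{Eq:Bar} holds with $\bar{\tau} = \tau$. Let $G$ take the values $(1,1)$ on $\Pi_1$ and $(2,0,1,1)$ on $\Pi_2$. Then $F$ takes the values $(2,1)$ and $(4,2,2,1)$, and \eqref{Eq:F} holds. However, the two sides of \eqref{Eq:Zero} are $1$ and $2$.

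The proof in \cite{Ans} uses the embedding property when it identifies $[\hat{0}_n, \alpha(\rho)]$ with the interval below $\rho$ in $P$. In fact that step is equivalent to it. A monotone injection maps the latter interval into the former, and if they have the same size it maps onto it, so that $\alpha(\pi) \leq \alpha(\rho)$ implies $\pi \leq \rho$. Thus Theorem~\ref{Thm:Product} covers every case which the original argument does.
\end{Example}

\begin{Example}
The trace assumption in Corollary~\ref{Cor:Laguerre} is not made in \cite{Ans}, where each cycle is instead read so as to end at its largest element. But by \eqref{Eq:Laguerre},
\[
W(a_1 \otimes a_2) = (X(a_1) - \Exp{a_1})(X(a_2) - \Exp{a_2}) - X(a_1 a_2) - X(a_2 a_1) + \Exp{a_2 a_1},
\]
while with that convention the inversion formula has $\Exp{a_1 a_2}$ as its last term. So that formula forces $\Exp{\cdot}$ to be a trace.
\end{Example}

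\end{document}
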